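\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Fine Grained Bounds for High Dimensional Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fine grained random walk theorem of Gotlib and Kaufman bounds the expansion of a $k$-cochain in terms of its orthogonal decomposition into levels. On a one-sided $\gamma$-local spectral expander it assigns to level $i$ the gap $(1-\gamma)^{k-i+1}/(k-i+1)$. We determine the best possible gaps, up to absolute constant factors, for all $k$, all $i$ and all $0\le\gamma<1$. They are
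\[
(1-\gamma)^{k-i+1}\left(\frac{i+1}{k+1}+\frac{\gamma(i+1)}{\gamma(i+1)+\ln(i+2)}\right).
\]
We prove one inequality that achieves these gaps at all levels simultaneously, and we construct finite complexes showing that none of them can be improved. In particular, the logarithm is necessary.
\end{abstract}

\section{Introduction}

If all the links of a simplicial complex are expander graphs, then the random walks on its faces mix. This principle was developed in \cite{KM17,DK17,KO20,AL20}, and it has many uses in agreement testing and sampling. The spectral gap of such a walk describes only its worst function. Gotlib and Kaufman \cite{GK23} proved a finer statement for one-sided expanders: a function splits into orthogonal levels, and higher levels have larger gaps. We find out how large these gaps really are.

\paragraph{Larger gaps at every level} The gaps in \cite{AL20,GK23} are the product of two factors. One is exponential in the dimension, and the other is inversely proportional to it. We show that, for level $i$ of a $\gamma$-local spectral expander, the second factor stops decreasing once the dimension is of order $i+\gamma^{-1}\ln(i+2)$.

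\paragraph{Matching complexes} For every dimension, level and value of $\gamma$ we construct a complex on which the new gap is attained up to an absolute constant. The construction first solves a problem about Gaussian variables and then turns the solution into a finite complex.

\medskip
We need a few standard definitions in order to state the results.

\begin{definition}[Weighted complex]
A pure $d$-dimensional simplicial complex $X$ is a finite family of sets, called faces, that is closed under taking subsets and whose maximal members have $d+1$ elements. The set of faces with $k+1$ elements is $X(k)$. A positive probability distribution on $X(d)$ is given. It induces a distribution on $X(k)$ by passing to a uniformly random subset of size $k+1$. A $k$-cochain is a real function on $X(k)$, and $\ip{F,G}=\E[FG]$.
\end{definition}

\begin{definition}[Local spectral expander]
For $0\le k<d$, the non-lazy up-down walk $M'_k$ adds to a face of $X(k)$ a vertex drawn from the conditional distribution, and then deletes one of the old vertices uniformly at random. The link of $\tau$ is $X_\tau=\{\sigma\setminus\tau:\tau\subseteq\sigma\in X\}$, with the conditional distribution. We write $\lambda_2(X_\tau)$ for the second largest eigenvalue of its walk $M'_0$. The complex is a (one-sided) $\gamma$-local spectral expander if $\lambda_2(X_\tau)\le\gamma$ for every face $\tau$ with at most $d-1$ vertices, including $\tau=\emptyset$.
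\end{definition}

\begin{definition}[Levels]
A $k$-cochain is an $i$-level cochain if its conditional mean given any face of $X(i-1)$ is zero. It is a proper $i$-level cochain if it is also orthogonal to all $(i+1)$-level cochains. Every $k$-cochain $F$ of mean zero is an orthogonal sum $F=F_0+\dots+F_k$ with $F_i$ a proper $i$-level cochain.
\end{definition}

\subsection{Main Results}

Our starting point is the following theorem. Its coefficient at level $0$ is the spectral gap bound of Alev and Lau \cite{AL20}.

\begin{theorem}[Gotlib and Kaufman \cite{GK23}]\label{thm:GK}
Suppose that $\lambda_2(X_\tau)\le\gamma_r$ for all $\tau\in X(r)$, $-1\le r\le k-1$. Then every $k$-cochain $F$ of mean zero satisfies
\[
\ip{M'_kF,F}\le\sum_{i=0}^k\Big(1-\frac1{k-i+1}\prod_{r=i-1}^{k-1}(1-\gamma_r)\Big)\norm{F_i}^2 .
\]
\end{theorem}

Define
\[
\Phi_{k,i}(\gamma)=(1-\gamma)^{k-i+1}\left(\frac{i+1}{k+1}+\frac{\gamma(i+1)}{\gamma(i+1)+\ln(i+2)}\right).
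\]

\begin{theorem}[Optimal fine grained theorem]\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $0\le\gamma<1$ and $0\le k<d$.
\begin{enumerate}
\item On every $d$-dimensional $\gamma$-local spectral expander, every $k$-cochain $F$ of mean zero satisfies
\[
\ip{M'_kF,F}\le\sum_{i=0}^k\big(1-c\,\Phi_{k,i}(\gamma)\big)\norm{F_i}^2 .
\]
\item For every $0\le i\le k$ there are a $d$-dimensional $\gamma$-local spectral expander and an $i$-level $k$-cochain $F$ on it such that $F_i\ne0$ and
\[
\ip{(I-M'_k)F,F}\le C\,\Phi_{k,i}(\gamma)\norm{F_i}^2 .
\]
\end{enumerate}
\end{theorem}

Suppose that an inequality $\ip{M'_kF,F}\le\sum_i(1-a_i)\norm{F_i}^2$, with all $a_i\ge0$, holds on every $d$-dimensional $\gamma$-local spectral expander. By the second part, $a_i\le C\Phi_{k,i}(\gamma)$ for every $i$. So one cannot gain at one level even by giving up all the others.

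One step of the proof is a bound that has no unspecified constant and allows a different eigenvalue in each dimension. Its coefficients are the ones conjectured by Hopkins \cite[Section~1.4]{Hop26}.

\begin{theorem}\label{thm:profile}
If $0\le\gamma_r<1$ for all $r$, then Theorem~\ref{thm:GK} holds with $\frac{i+1}{k+1}$ in place of $\frac1{k-i+1}$.
\end{theorem}

\paragraph{The size of the improvement} For $\gamma>0$ we have, up to a factor of $2$,
\[
\Phi_{k,i}(\gamma)\approx\frac{(i+1)(1-\gamma)^{k-i+1}}{\min\{k+1,\ i+1+\gamma^{-1}\ln(i+2)\}} .
\]
Thus Theorem~\ref{thm:profile}, which is always at least as strong as Theorem~\ref{thm:GK}, has the right order exactly when $k=O(i+\gamma^{-1}\ln(i+2))$. Beyond that point Theorem~\ref{thm:main} gains a further factor that is linear in $k$. For fixed $\gamma>0$, the factor $\frac1{k-i+1}$ of Theorem~\ref{thm:GK} is replaced by a constant at every level. At level $0$ we obtain a spectral gap of order $(\gamma+\frac1{k+1})(1-\gamma)^{k+1}$, where \cite{AL20} gives $\frac1{k+1}(1-\gamma)^{k+1}$. More generally, $\Phi_{k,i}$ increases with $i$, so at most $|X(i-1)|$ eigenvalues of $M'_k$ exceed $1-c\Phi_{k,i}(\gamma)$.

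\paragraph{Relation to other decompositions} Kaufman and Oppenheim \cite{KO20} obtain the level coefficients of the complete complex on one-sided expanders, with an additive error proportional to $\gamma$ and with components that live in different dimensions. On two-sided expanders, \cite{DDFH18,KO20} give approximate eigendecompositions. These results need $\gamma$ to be small in terms of $k$. The new term in $\Phi_{k,i}$ matters in the opposite range, where $\gamma k$ is large.

\paragraph{What is not claimed} We have not optimized $c$ and $C$. Optimality is proved for a common bound $\gamma$ on all links, and not for each sequence $(\gamma_r)$. Our examples are weighted and dense.

\subsection{Proof Layout}

Section~\ref{sec:operators} fixes notation, and Section~\ref{sec:profile} proves Theorem~\ref{thm:profile}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:examples}.

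\paragraph{The residuals} Reveal the vertices of a random face one at a time, and consider the part of $F$ that is not yet explained. During the first half of this process its variance shrinks by at most about $1-\gamma$ per step. This is the conservation of variance of Chen and Eldan \cite{CE22}; see also \cite{CLV21,GM20}. We use the argument of Alev and Lau to bound the variance left at the halfway point. This bounds the total slack in all the earlier steps.

\paragraph{Separating the levels} Small slack forces the conditional means of $F$ to have small second differences as the dimension varies. A cochain of high level decays quickly under conditioning, so it is nearly orthogonal to such a sequence. Different levels are charged to the slack of different steps. This is why nothing is lost when we sum over the levels.

\paragraph{The examples} We build a Gaussian array of level $i$ that matches Theorem~\ref{thm:profile} up to dimension about $i+\gamma^{-1}\ln(i+2)$. In larger dimensions we let many copies of it leak information about a single hidden variable, as fast as local expansion allows. Finally we approximate the arrays by finite complexes, keeping control of every link.

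\section{The Up and Down Operators}\label{sec:operators}

In the proofs it is easier to count vertices. Let $\cC_l$ be the space of functions on faces with $l$ vertices. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $B+a$ for $B\cup\{a\}$. Throughout,
\[
q=1-\gamma,\qquad L_j=\gamma j+\ln(j+1).
\]
With $n=k+1$ and $j=i+1$ we have $\Phi_{k,i}(\gamma)=q^{n-j+1}(j/n+\gamma j/L_j)$.

The up operator $U:\cC_l\to\cC_{l+1}$ averages a function over the $l$-subsets of a face. Its adjoint $D$ takes the conditional mean over the faces containing a given face. Both are contractions. For $j\le l$ let $V_j=U^{l-j}\cC_j\subseteq\cC_l$. These spaces increase with $j$, and $V_j^\perp=\ker D^{l-j}$ is the space of $j$-level cochains. The operator $U$ maps $V_j$ to $V_j$, and $D$ maps $V_j^\perp$ to $V_j^\perp$. Let $f^{=j}$ be the projection of $f$ on $V_j\cap V_{j-1}^\perp$, where $V_{-1}=0$. Thus $F_i=F^{=i+1}$. Put
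\[
\cE(f)=\norm f^2-\norm{Df}^2 .
\]
The following form of Garland's method is due to Alev and Lau \cite{AL20}.

\begin{lemma}\label{lem:garland}
Let $1\le l\le d$, and suppose that $\lambda_2(X_\tau)\le\gamma$ whenever $|\tau|=l-1$. Then every $f\in\cC_l$ satisfies
\[
\ip{(I-M'_{l-1})f,f}\ge q\,\cE(f),\qquad \norm f^2-\norm{Uf}^2\ge\frac l{l+1}\,q\,\cE(f).
\]
\end{lemma}

\begin{proof}
Draw a face $\tau$ with $l-1$ vertices and an edge $uv$ of its link. Then $\ip{(I-M'_{l-1})f,f}=\frac12\E(f(\tau+u)-f(\tau+v))^2$, and $\cE(f)=\E_\tau\operatorname{Var}_uf(\tau+u)$. The first claim is therefore the eigenvalue bound of $X_\tau$, averaged over $\tau$. The second follows from $DU=\frac1{l+1}I+\frac l{l+1}M'_{l-1}$.
\end{proof}

\section{Analyzing One Dimension at a Time}\label{sec:profile}

Alev and Lau pass from one dimension to the next by using that $U$ and $D$ have the same singular values. We observe that a bound on $U$ that is weighted by levels also passes to $D$.

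\begin{proposition}\label{prop:profile}
Let $1\le n\le d+1$. Suppose that $\lambda_2(X_\tau)\le\gamma_r$ for $\tau\in X(r)$, $r\le n-3$, where $0\le\gamma_r<1$. Then every $f\in\cC_n$ satisfies
\[
\cE(f)\ge\sum_{j=1}^na_{n,j}\norm{f^{=j}}^2,\qquad a_{n,j}=\frac jn\prod_{l=j}^{n-1}(1-\gamma_{l-2}).
\]
\end{proposition}

\begin{proof}
For $n=1$ there is equality. Assume the claim for $n$. Put $\lambda_0=1$ and $\lambda_j=1-a_{n+1,j}$, so that $\lambda_0\ge\dots\ge\lambda_n>\lambda_{n+1}=0$. By Lemma~\ref{lem:garland},
\[
\norm{Ug}^2\le\sum_{p=0}^n\lambda_p\norm{g^{=p}}^2\qquad(g\in\cC_n).
\]
Let $f\in\cC_{n+1}$, $h=Df$ and $0\le j\le n$. Take $g=\sum_{p\le j}\lambda_p^{-1}h^{=p}$. Since $Ug\in V_j$,
\[
A_j:=\sum_{p\le j}\lambda_p^{-1}\norm{h^{=p}}^2=\ip{f,Ug}\le\Big(\sum_{p\le j}\norm{f^{=p}}^2\Big)^{1/2}A_j^{1/2}.
\]
Hence $A_j\le\sum_{p\le j}\norm{f^{=p}}^2$. Multiply by $\lambda_j-\lambda_{j+1}$ and sum over $j$. This gives $\norm{Df}^2\le\sum_p\lambda_p\norm{f^{=p}}^2$, which is the claim for $n+1$.
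\end{proof}

Theorem~\ref{thm:profile} follows by taking $n=k+1$ and using the first inequality of Lemma~\ref{lem:garland}.

\section{The Optimal Decomposition of the Random Walk}\label{sec:upper}

The first part of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:garland}, Proposition~\ref{prop:profile} and the next theorem.

\begin{theorem}\label{thm:upper}
Let $X$ be a $d$-dimensional $\gamma$-local spectral expander, $0\le\gamma<1$, and let $1\le n\le d+1$. Every $f\in\cC_n$ satisfies
\[
\sum_{j=1}^nq^{n-j}\,\frac{\gamma j}{L_j}\,\norm{f^{=j}}^2\lesssim\cE(f).
\]
\end{theorem}

If $\gamma n\le1$ then $\gamma j/L_j\le2j/n$, and Proposition~\ref{prop:profile} suffices. So assume that $\gamma n>1$. We may also assume that $\E f=0$. Put
\[
f_l=D^{n-l}f,\qquad N=\lfloor n/2\rfloor,\qquad M=4q^{1-n}\cE(f)/\gamma .
\]

\subsection{Bounding the Slack}

Let $\sigma$ be a random face with $n$ vertices, and let $\tau$ be a uniform $l$-subset of $\sigma$. Let $\cP_l$ be the $L^2$ space of the pair $(\sigma,\tau)$. Let $\sU:\cP_l\to\cP_{l+1}$ and $\sD:\cP_{l+1}\to\cP_l$ be the up and down operators of the simplex $\sigma$; they act on $\tau$ and keep $\sigma$ fixed. The residuals of $f$ are
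\[
z_l(\sigma,\tau)=f(\sigma)-f_l(\tau),\qquad\text{with}\qquad\norm{z_l}^2=\norm f^2-\norm{f_l}^2=\sum_{p>l}\cE(f_p).
\]

\begin{lemma}\label{lem:slack}
For $l\le N$ we have $q^{-l}\norm{z_l}^2\le M$. Moreover,
\[
\sum_{l<N}q^{-l-1}\norm{\sD z_{l+1}-qz_l}^2\le10\gamma M .
\]
\end{lemma}

\begin{proof}
Expanding $\norm{f_{l+1}-Uf_l}^2\ge0$ gives $\cE(f_{l+1})\ge\norm{f_l}^2-\norm{Uf_l}^2$. By Lemma~\ref{lem:garland}, $(l+1)\cE(f_{l+1})\ge ql\,\cE(f_l)$. Therefore $\cE(f_l)\le2q^{l-n}\cE(f)$ for $l>N$, and $\norm{z_N}^2\le2q^{N+1-n}\cE(f)/\gamma$. So the numbers $Y_l=\frac n{n-l}q^{-l}\norm{z_l}^2$ satisfy $Y_N\le M$.

Let $l<N$ and fix $\tau$. On the faces $\sigma\supseteq\tau$ consider the walk $R$ that picks a uniform $v\in\sigma\setminus\tau$ and resamples $\sigma$ given $\tau+v$. It is positive semidefinite. Its nonzero eigenvalues are those of the walk on the vertices of $X_\tau$ that takes the two steps in the other order. As in the advantage lemma of \cite{GK23}, that walk is $\frac1{n-l}I+\frac{n-l-1}{n-l}M'_0$. So on functions of mean zero,
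\[
0\preceq R\preceq\theta_l:=\gamma+\frac q{n-l}\le3\gamma .
\]
The function $z_l(\cdot,\tau)$ has mean zero. From the definitions, $\sD z_{l+1}=z_l-Rz_l$ and $\ip{Rz_l,z_l}=\norm{z_l}^2-\norm{z_{l+1}}^2$. Since $1-\theta_l=q\frac{n-l-1}{n-l}$,
\[
\norm{(\theta_l-R)z_l}^2\le\theta_l\ip{(\theta_l-R)z_l,z_l}
=\theta_l\big(\norm{z_{l+1}}^2-(1-\theta_l)\norm{z_l}^2\big)
=\theta_l\,\frac{n-l-1}{n}\,q^{l+1}(Y_{l+1}-Y_l).
\]
Hence $Y_l$ is nondecreasing, which proves the first claim. Also $\sum_{l<N}q^{-l-1}\norm{(\theta_l-R)z_l}^2\le3\gamma M$. Finally $\sD z_{l+1}-qz_l=(\theta_l-R)z_l-\frac q{n-l}z_l$, so the sum in the lemma is at most $6\gamma M+4M/n$.
\end{proof}

We now group the steps into blocks. Let $m$ be the least positive integer with $Q:=q^m\le\frac12$. Then $\frac12\le\gamma m\le2$ and $q^{1-m}\le2$. Put
\[
P_0=\lfloor N/m\rfloor,\qquad x_p=Q^{-p/2}z_{pm}\quad(p\le P_0),\qquad\eta_p=\sD^mx_{p+1}-\sqrt Q\,x_p\quad(p<P_0).
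\]
Telescoping gives $\norm{\eta_p}\le Q^{-(p+1)/2}\sum_{pm\le l<(p+1)m}\norm{\sD z_{l+1}-qz_l}$. By Cauchy--Schwarz and Lemma~\ref{lem:slack},
\begin{equation}\label{eq:blocks}
\norm{x_p}^2\le M,\qquad\sum_{p<P_0}\norm{\eta_p}^2\le40M .
\end{equation}

\begin{lemma}\label{lem:u}
The numbers $u_p=Q^{-p/2}\norm{f-U^{n-pm}f_{pm}}$ satisfy $\sum_{p=0}^{P_0}u_p^2\lesssim M$.
\end{lemma}

\begin{proof}
Averaging over $\tau$ shows that $u_p=\norm{\sD^{pm}x_p}$. So $u_0^2\le M$ and $u_{p+1}\le2^{-1/2}u_p+\norm{\eta_p}$. The claim follows from \eqref{eq:blocks}.
\end{proof}

The next proof uses a multiplier argument in the style of Morawetz estimates for wave equations.

\begin{lemma}\label{lem:second}
Suppose that $\gamma\le\frac12$. The numbers
\[
v_p=Q^{-p/2}\norm{f_{pm}-2U^mf_{(p-1)m}+U^{2m}f_{(p-2)m}}
\]
satisfy $\sum_{p=2}^{P_0}v_p^2\lesssim M$.
\end{lemma}

\begin{proof}
Here $Q\ge\frac14$. We use the standard spectral decomposition of the Johnson scheme \cite{Del73}. For $l\le n/2$, the functions on the $l$-subsets of an $n$-set form an orthogonal sum $E_{l,0}\oplus\dots\oplus E_{l,l}$, with $E_{l,l}=\ker\sD$. For $r\le l<N$ we have $\sU E_{l,r}=E_{l+1,r}$, and $\sD\sU$ acts on $E_{l,r}$ as the scalar $1-r(n+1-r)/c_l$, where $c_l=(l+1)(n-l)$.

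Use the isometric parts of the maps $\sU$ to embed every $\cP_l$ in $\cP_N$. Then the maps $\sU^m$ and $\sD^m$ between $\cP_{pm}$ and $\cP_{(p+1)m}$ are both restrictions of $\sqrt{\Lambda_p}$. Here $\Lambda_p$ multiplies the $r$-th component of $\cP_N$ by
\[
\Psi_p\big(r(n+1-r)\big),\qquad\Psi_p(y)=\prod_{pm\le l<(p+1)m}(1-y/c_l)_+ .
\]
The function $\Psi_p$ is a product of nonnegative, nonincreasing convex functions, so it has the same properties. For $p+1<P_0$ and $l$ in this product, $\frac p{p+1}\le c_l/c_{l+m}\le1$. Hence
\[
\Psi_p(y)\le\Psi_{p+1}(y)\le\Psi_p\Big(\frac p{p+1}y\Big)\le\Psi_p(y)+\frac1{p+1}.
\]
The commuting self-adjoint operators $\beta_p=\Lambda_p/Q-1$ therefore satisfy
\begin{equation}\label{eq:beta}
-1\preceq\beta_p\preceq3,\qquad\norm{\beta_{p+1}-\beta_p}\le\frac4{p+1},\qquad x_p=\sqrt{1+\beta_p}\,x_{p+1}-Q^{-1/2}\eta_p .
\end{equation}

We claim that $T=\sum_{p<P_0}\norm{\beta_p^2x_{p+1}}^2\lesssim M$. Substituting \eqref{eq:beta} into $\ip{\beta_p^3x_p,x_p}$ gives
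\[
\norm{\beta_p^2x_{p+1}}^2=\ip{\beta_p^3x_p,x_p}-\ip{\beta_p^3x_{p+1},x_{p+1}}+O\big(\norm{\beta_p^2x_{p+1}}\norm{\eta_p}+\norm{\eta_p}^2\big).
\]
Sum over $p$. The error terms contribute $O(\sqrt{TM}+M)$. The inner products leave two boundary terms of size $O(M)$, together with the terms
\[
\ip{(\beta_{p+1}^3-\beta_p^3)x_{p+1},x_{p+1}}\lesssim\frac{\norm{\beta_p^2x_{p+1}}\sqrt M}{p+1}+\frac M{(p+1)^2}.
\]
By Cauchy--Schwarz, $T\lesssim\sqrt{TM}+M$. This proves the claim.

The term $f(\sigma)$ cancels in the second difference of the residuals. Using \eqref{eq:beta} again,
\begin{align*}
v_{p+2}&=\Big\|x_{p+2}-2\sqrt{1+\beta_{p+1}}\,x_{p+1}+\sqrt{(1+\beta_{p+1})(1+\beta_p)}\,x_p\Big\|\\
&=\norm{(\beta_{p+1}\beta_p+\beta_p-\beta_{p+1})x_{p+2}}+O(\norm{\eta_p}+\norm{\eta_{p+1}})\\
&\lesssim\norm{\beta_{p+1}^2x_{p+2}}+\frac{\sqrt M}{p+1}+\norm{\eta_p}+\norm{\eta_{p+1}} .
\end{align*}
Square this and sum over $p$.
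\end{proof}

\subsection{Separating the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\gamma>\frac12$, then $m=1$ and $Q=q$. For $j\le N+1$ we have $\norm{f^{=j}}\le\dist(f,V_{j-1})\le q^{(j-1)/2}u_{j-1}$. By Lemma~\ref{lem:u}, $\sum_{j\le N+1}q^{n-j}\norm{f^{=j}}^2\lesssim q^{n-1}M\lesssim\cE(f)$. The terms with $j>n/2$ are covered by Proposition~\ref{prop:profile}.

Now let $\gamma\le\frac12$. For $1\le j\le n$ let $P(j)$ be the largest $P\in\{0,\dots,P_0\}$ such that
\begin{equation}\label{eq:P}
2\gamma Pm\,Q^{-P}\le jq^{-j}.
\end{equation}
Fix a value $P$ of this function, and let $j$ be the least index with $P(j)=P$. Put $g=\sum_{j':P(j')=P}f^{=j'}$ and $g_l=D^{n-l}g$. Then $g\perp V_{j-1}$, so $g_l=0$ for $l<j$. For $j\le l\le Pm$, Proposition~\ref{prop:profile} and \eqref{eq:P} give
\[
\norm{g_{l-1}}^2\le\Big(1-\frac jlq^{l-j}\Big)\norm{g_l}^2\le(1-2\gamma)\norm{g_l}^2\le q^2\norm{g_l}^2 .
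\]
Consequently $\norm{g_{pm}}\le Q^{P-p}\norm g$ for $p\le P$.

Put $\phi_p=\ip{g_{pm},f_{pm}}$, so that $\phi_0=0$. Put also $\phi_{-1}=0$ and $v_1=Q^{-1/2}\norm f\le2\sqrt M$. Since $D$ is the adjoint of $U$,
\[
|\phi_p-2\phi_{p-1}+\phi_{p-2}|\le\norm{g_{pm}}\,Q^{p/2}v_p\qquad(1\le p\le P).
\]
Moreover, $\norm g^2=\ip{g,f}\le\phi_P+\norm g\,Q^{P/2}u_P$. Summing the second differences twice, we obtain
\[
Q^{-P/2}\norm g\le u_P+\sum_{p=1}^P(P-p+1)\,2^{-(P-p)/2}\,v_p .
\]
The sum is the convolution of $(v_p)$ with a summable sequence. We square, sum over $P$, and apply Young's inequality and Lemmas~\ref{lem:u} and~\ref{lem:second}. The result is
\begin{equation}\label{eq:levels}
\sum_{j=1}^n\gamma q^nQ^{-P(j)}\norm{f^{=j}}^2\lesssim\gamma q^nM\lesssim\cE(f).
\end{equation}

It remains to compare coefficients. Let $P=P(j)$. If $P\ge1$, then \eqref{eq:P} gives $2^P\le jq^{-j}\le je^{2\gamma j}$. So in all cases $P+1\lesssim L_j$.

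If $P<P_0$, then \eqref{eq:P} fails for $P+1$, whence $jq^{-j}\le16(P+1)Q^{-P}$. Thus $q^{n-j}\gamma j/L_j\lesssim\gamma q^nQ^{-P}$, and these $j$ are covered by \eqref{eq:levels}.

If $P=P_0$, then $n\le2(P+1)m\lesssim L_j/\gamma$. Thus $\gamma j/L_j\lesssim j/n$, and these $j$ are covered by Proposition~\ref{prop:profile}.
\end{proof}

\section{Examples That Attain the Bound}\label{sec:examples}

Fix $n=k+1$ and $j=i+1$. Our complexes are partite: each top face has one vertex of each color in $[d+1]$. For random variables we write $\ip{y,y'}=\E[yy']$.

\begin{definition}[Gaussian array]
An array is a finite family $(y_\alpha)$ of linearly independent, centered, jointly Gaussian variables. Each has a support $S_\alpha\subseteq[d+1]$ with $|S_\alpha|\ge j$. Let $H_B$ be the span of the $y_\alpha$ with $S_\alpha\subseteq B$. We call the family a $\gamma$-array if, for every $B$ and all distinct $a,b\notin B$,
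\[
\ip{y,y'}\le\gamma\norm y\norm{y'}\qquad\text{for all }y\in H_{B+a}\ominus H_B,\ y'\in H_{B+b}\ominus H_B .
\]
\end{definition}

\begin{proposition}\label{prop:array}
For $0<\gamma<1$ there are a $\gamma$-array and vectors $f_A\in H_A$ $(|A|=n)$ and $v_S\in H_S$ $(|S|=j)$ with the following properties. Their inner products are invariant under permutations of the colors. If $\bar v_A$ is the average of $v_S$ over $S\subseteq A$, then $\ip{f_A,\bar v_A}>0$, and for $|B|=n-1$ and distinct $a,b\notin B$,
\[
\frac12\norm{f_{B+a}-f_{B+b}}^2\lesssim\Phi_{k,i}(\gamma)\,\frac{\ip{f_A,\bar v_A}^2}{\norm{\bar v_A}^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:finite}
Let $(y_\alpha)$ be a $\gamma'$-array, let $0\le\gamma'<\gamma$, and let $\varepsilon>0$. There are a finite partite $d$-dimensional $\gamma$-local spectral expander and functions $\hat y_\alpha$ on its top faces such that:
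\begin{enumerate}
\item $\hat y_\alpha$ depends only on the vertices with colors in $S_\alpha$;
\item $\hat y_\alpha$ has conditional mean zero given any face with fewer than $j$ vertices;
\item $|\E\hat y_\alpha\hat y_\beta-\E y_\alpha y_\beta|\le\varepsilon$ for all $\alpha,\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
For $\gamma=0$, take the partite complex whose top faces are the points of $\{\pm1\}^{d+1}$, with uniform weights. Let $F$ be the $j$-th elementary symmetric polynomial of the signs in a face. Then $F=F_i$ and $\ip{(I-M'_k)F,F}=\frac jn\norm F^2$.

For $\gamma>0$, choose $0<\gamma'<\gamma$ with $\Phi_{k,i}(\gamma')\le2\Phi_{k,i}(\gamma)$. Apply Proposition~\ref{prop:array} with $\gamma'$, and then Proposition~\ref{prop:finite}. Define cochains $F$ and $G$ on the faces with color set $A$ by substituting $\hat y_\alpha$ for $y_\alpha$ in $f_A$ and $\bar v_A$. Then $F\perp V_{j-1}$ and $G\in V_j$, so $\norm{F_i}\ge\ip{F,G}/\norm G$. As $\varepsilon\to0$, the numbers $\ip{(I-M'_k)F,F}$, $\ip{F,G}$ and $\norm G$ tend to $\frac12\norm{f_{B+a}-f_{B+b}}^2$, $\ip{f_A,\bar v_A}$ and $\norm{\bar v_A}$. Take $\varepsilon$ small.
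\end{proof}

\subsection{The Basic Array}

Put $t=\gamma/q$. We allow all positive integers as colors, and restrict to $[d+1]$ at the end. Our arrays are built from independent centered Gaussian \emph{sources}, each attached to a set of colors. A variable uses only sources attached to subsets of its support.

Let $\Pi_a$ be the projection on the span of the sources whose set contains $a$, and put
\[
\cS(y)=q^{-1}\norm{\Pi_ay}^2-\norm y^2 .
\]
If $\cS\ge0$ on $H_{B+a}\ominus H_B$ for all $B$ and $a\notin B$, then we have a $\gamma$-array. Indeed, for $y,y'$ as in the definition, $\ip{y,y'}=\ip{y-\Pi_ay,\,y'-\Pi_by'}$, and $\cS(y)\ge0$ says that $\norm{y-\Pi_ay}^2\le\gamma\norm y^2$. There is nothing to check when $|B|<j-1$.

The basic array has two parameters: an integer $1\le\ell\le j$ and a number $\omega_\ell>0$. For $\ell\le r\le j$ put
\[
\kappa_r=\frac1t\sum_{p=r+1}^j\frac1{p-\ell/2},\qquad b_r=(r+1)(j-r+\kappa_r),\qquad\omega_{r+1}=\frac{\omega_rb_r}{(j-r)^2}\quad(r<j).
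\]
Attach a source $\xi_R$ of variance $\omega_{|R|}$ to every set $R$ with $\ell\le|R|\le j$. For $|S|=j$ let $g_S=\sum_{R\subseteq S}\xi_R$, with support $S$. Let $G_B$ be the span of the $g_S$ with $S\subseteq B$, and let $\bar g_B$ be their average. Define $\mass(\sum c_Sg_S)=\sum c_S$. For $s\ge j$ put
\[
\pi_r(s)=\omega_r\binom jr^2\Big/\binom sr,\qquad I_s=\Big(\sum_{r=\ell}^j\pi_r(s)\Big)^{-1},\qquad\mu_s=I_s\sum_{r=\ell}^jr\,\pi_r(s),
\]
and put $I_{j-1}=0$, $\mu_{j-1}=j$.

If $|B|=s\ge j$, the sources attached to $r$-sets contribute $\pi_r(s)$ to $\norm{\bar g_B}^2$. By symmetry, $\ip{g,\bar g_B}=\mass(g)/I_s$ for $g\in G_B$. So the functional $\mass$ has squared norm $I_s$ on $G_B$. Since $\pi_r(s+1)=(1-\frac r{s+1})\pi_r(s)$, we have for $|B|=s\ge j-1$ and $a\notin B$
\begin{equation}\label{eq:Imu}
I_s=\Big(1-\frac{\mu_s}{s+1}\Big)I_{s+1},\qquad\norm{\Pi_a\bar g_{B+a}}^2=\frac{\mu_{s+1}}{s+1}\norm{\bar g_{B+a}}^2 .
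\end{equation}
Finally, define
\[
J_s=\frac{2\mu_s^2I_{s+1}}{t\ell(s+1)}\qquad(s\ge j-1).
\]

The core of the next lemma is a Poincar\'e inequality for a birth and death chain. We prove it by the test function method of Chen \cite{Che96}.

\begin{lemma}\label{lem:basic}
Let $|B|=s\ge j-1$ and $a\notin B$. Every $g\in G_{B+a}\ominus G_B$ satisfies $\cS(g)\ge\mass(g)^2/J_s$. Moreover, $\mu_{s+1}\ge q\mu_s$.
\end{lemma}

\begin{proof}
Modulo $G_B$ we have $g=\sum_T\phi(T)g_{T+a}$, where $T$ ranges over the $(j-1)$-subsets of $B$. For an $r$-subset $R$ of $B$ put $\phi_r(R)=\sum_{T\supseteq R}\phi(T)$. We give these functions the counting norm. Let
\[
c_r=\omega_r\norm{\phi_{r-1}}^2\quad(\ell\le r\le j),\qquad\xi(\phi)=\sum_{R\subseteq B,\ \ell\le|R|<j}\phi_{|R|}(R)\,\xi_R .
\]
Then $\norm{\Pi_ag}^2=\sum c_r$ and $\norm g^2=\sum c_r+\dist(\xi(\phi),G_B)^2$. We will show that
\begin{equation}\label{eq:poincare}
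\dist(\xi(\phi),G_B)^2\le\sum_{p=\ell}^j\frac{c_p}p\;t\,(p-\ell/2).
\end{equation}

\emph{Reduction to one eigenvector.} For a function $\psi$ on $r$-subsets of $B$, let $\partial\psi(R)=\sum_{v\in B\setminus R}\psi(R+v)$. Then $\partial\phi_r=(j-r)\phi_{r-1}$. On $r$-subsets, $\partial\partial^*-\partial^*\partial=(s-2r)I$. On $(j-1)$-subsets, $\partial\partial^*$ has nonnegative entries and row sums $j(s+1-j)$. So its eigenvalues have the form $j(s+1-j)-\chi$ with $\chi\ge0$. If $\phi$ is an eigenvector, the commutation relation gives
\[
\partial\partial^*\phi=e_j\phi,\qquad\partial^*\partial\phi_r=e_r\phi_r\quad(r<j),\qquad\text{where }e_r=r(s+1-r)-\chi .
\]
It follows that orthogonal eigenvectors have orthogonal images under $\partial^*$ and under every power of $\partial$. We will approximate $\xi(\phi)$ by a multiple of $\sum_S\partial^*\phi(S)g_S$. The errors for orthogonal eigenvectors are then orthogonal, and the numbers $c_p$ add. So we may assume that $\phi$ is an eigenvector and that $\xi(\phi)\ne0$.

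\emph{Proof of \eqref{eq:poincare}.} Let $r_0\ge\ell$ be least with $\phi_{r_0}\ne0$; thus $r_0<j$ and $e_{r_0}\ge0$. Put $w_r=\omega_r\norm{\phi_r}^2/(j-r)^2$ for $r_0\le r<j$. For these $r$ we have $c_r=w_re_r$ and $c_{r+1}=w_rb_r$. If $e_j>0$, put $w_j=c_j/e_j$. Define
\[
W_r=\frac{e_r}r-\frac{b_r}{r+1}=s+1-j-\frac\chi r-\kappa_r\quad(r_0<r\le j),\qquad W_{r_0}=-\frac{b_{r_0}}{r_0+1}.
\]
For $r_0<p\le j$ we have $\sum_{r<p}w_rW_r=-c_p/p$ and $W_p-W_{p-1}\ge\kappa_{p-1}-\kappa_p=\frac1{t(p-\ell/2)}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
(r'-r)^2\le(W_{r'}-W_r)\sum_{r<p\le r'}t(p-\ell/2)\qquad(r_0\le r<r'\le j).
\end{equation}

If $e_j=0$, then $W_j=0$. Apply \eqref{eq:cs} with $r'=j$ to $\norm{\xi(\phi)}^2=\sum_{r<j}w_r(j-r)^2$. The coefficient of $t(p-\ell/2)$ is $-\sum_{r<p}w_rW_r=c_p/p$, which gives \eqref{eq:poincare}.

If $e_j>0$, put $\psi=\partial^*\phi/e_j$. Then $\partial\psi=\phi$, so $\sum_{S\supseteq R}\psi(S)=\phi_r(R)/(j-r)$ for $|R|=r<j$. Hence
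\[
\min_x\Big\|\xi(\phi)-x\sum_S\psi(S)g_S\Big\|^2=\min_x\sum_{r=r_0}^jw_r(j-r-x)^2=\frac{\sum_{r<r'}w_rw_{r'}(r'-r)^2}{\sum_rw_r}.
\]
Apply \eqref{eq:cs}. Since $\sum_{r\ge p}w_rW_r=c_p/p$, the coefficient of $t(p-\ell/2)$ is
\[
\frac{\sum_{r<p\le r'}w_rw_{r'}(W_{r'}-W_r)}{\sum_rw_r}=\frac{c_p}p .
\]
This proves \eqref{eq:poincare}.

\emph{Conclusion.} Return to a general $\phi$, and let $\Sigma=\sum_T\phi(T)$. The values of $\phi_{r-1}$ sum to $\binom{j-1}{r-1}\Sigma$. By Cauchy--Schwarz, $c_r\ge\Sigma^2\,r(s+1)\pi_r(s+1)/j^2$. So \eqref{eq:poincare} gives
\[
\cS(g)=t\sum_rc_r-\dist(\xi(\phi),G_B)^2\ge\frac{t\ell}2\sum_r\frac{c_r}r\ge\frac{t\ell(s+1)}{2j^2I_{s+1}}\,\Sigma^2 .
\]
For $s\ge j$ we have $\ip{g_{T+a},\bar g_B}=(1-\mu_s/j)/I_s$. Thus $g\perp\bar g_B$ gives $\mass(g)=\Sigma\mu_s/j$. This also holds for $s=j-1$, and the first claim follows.

For the second claim take $g=\bar g_{B+a}-(I_s/I_{s+1})\bar g_B$, omitting the last term if $s=j-1$. It is orthogonal to $G_B$. By \eqref{eq:Imu}, $\norm{\Pi_ag}^2/\norm g^2=\mu_{s+1}/\mu_s$, and this is at least $q$ because $\cS(g)\ge0$.
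\end{proof}

\begin{lemma}\label{lem:parameters}
One can choose $\ell$, $\omega_\ell$ and an integer $s_1\ge j$ such that:
\begin{enumerate}
\item[(a)] $L_j\lesssim\ell$, \ $\gamma s_1\lesssim\ell$ \ and \ $q^{j-s_1}\lesssim j/\ell$;
\item[(b)] $I_{s_1}\gtrsim1$, \ $J_s\le\frac12$ for $j-1\le s<s_1$, \ and \ $J_s\le\frac{s_1}{2s}I_s$ for $s\ge s_1$;
\item[(c)] $\mu_s\lesssim jq^{s-j+1}$ for $j\le s<s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing $\omega_\ell$ multiplies all $I_s$ and $J_s$ by a common factor and does not change $\mu_s$. For $s\ge j$ and $\ell\le r<j$,
\begin{equation}\label{eq:ratio}
\frac{\pi_{r+1}(s)}{\pi_r(s)}=\frac{j-r+\kappa_r}{s-r}.
\end{equation}

\emph{The case $t\le100$.} Here $q\ge1/101$. With $K=1000$, put
\[
\ell=\Big\lceil\frac{tj+\ln j}K\Big\rceil,\qquad s_1=j+\Big\lceil\frac{K+\ln(2j/\ell)}t\Big\rceil .
\]
Then $1\le\ell\le j$ and
\[
(K-1)\ell\le K\ell-\ln\ell\le ts_1\le K\ell+K+101\le3K\ell .
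\]
Also $q^{j-s_1}=(1+t)^{s_1-j}\le2e^{K+t}j/\ell$. This proves (a).

We have $\kappa_r\le t^{-1}\ln(2j/\ell)$. So for $s\ge s_1$ the ratio \eqref{eq:ratio} is at most $1-\frac K{ts_1}\le1-\frac1{3\ell}$. Comparison with a geometric distribution gives $\mu_s\le4\ell$. Then $\mu_s/(s+1)\le4t/999\le\frac12$, so $I_{s+1}\le2I_s$ and
\[
J_s\le\frac{64\ell}{ts}I_s\le\frac{s_1}{2s}I_s\qquad(s\ge s_1).
\]
For $s<s_1$, Lemma~\ref{lem:basic} gives $\mu_s\le4\ell q^{s-s_1}$. Together with (a), this proves (c).

Let $s$ be the last maximizer of $J_s$ on $\{j-1,\dots,s_1\}$. We claim that $J_s\lesssim I_{s_1}$. This is already known if $s=s_1$. Otherwise, by \eqref{eq:Imu} and Lemma~\ref{lem:basic},
\[
1>\frac{J_{s+1}}{J_s}\ge\frac{q^2(s+1)}{s+2-\mu_{s+1}} .
\]
So $q\mu_s\le\mu_{s+1}\le1+2\gamma s_1\lesssim\ell$. Since all the $\mu$'s are at least $1$, \eqref{eq:Imu} gives $I_{s+1}/(s+1)\le I_{s_1}/s_1$. Therefore $J_s\lesssim\frac\ell{ts_1}I_{s_1}\le I_{s_1}$, as claimed. Choosing $\omega_\ell$ so that $I_{s_1}$ is a small absolute constant completes (b).

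\emph{The case $t>100$.} Put $\ell=\lceil j/2\rceil$ and $s_1=j$, and normalize so that $I_j=1$. Then (a) is clear and (c) is empty. The ratio \eqref{eq:ratio} is at most $1+\frac2{t\ell}$, so $\pi_{r'}(s)\le2\pi_r(s)$ for $r<r'$. Hence the indices $r\le(\ell+j)/2$ carry at least a third of the weight. They satisfy $j+1-r\ge(j+1)/4$. It follows that $\mu_s\le\frac{11}{12}(j+1)$ and $I_{s+1}\le12I_s$ for $s\ge j$. Now (b) follows from the bound $J_s\le\frac{4j}{t(s+1)}I_{s+1}$, which holds for all $s\ge j-1$.
\end{proof}

\subsection{Adding a Hidden Variable}

\begin{lemma}\label{lem:shift}
Consider an array built from sources, with spans $G_B$, and a linear functional $\Lambda$ on its span. Let $h$ be a new source of variance $1$ attached to $\emptyset$. Replace every variable $g$ by $g+\Lambda(g)h$, and call the new spans $H_B$. Suppose that $\Lambda$ has squared norm $I$ on $G_B$. Then $\dist(h,H_B)^2=\frac1{1+I}$. Moreover, for each $y\in H_{B+a}\ominus H_B$ there is $g\in G_{B+a}\ominus G_B$ with
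\[
\cS(y)=\cS(g)-\frac{\Lambda(g)^2}{1+I},\qquad\ip{y,h}=\frac{\Lambda(g)}{1+I}.
\]
\end{lemma}

\begin{proof}
Let $u\in G_B$ represent $\Lambda$ on $G_B$, and put $z=(h-u)/(1+I)$. Then $z\perp H_B$, $h-z\in H_B$, $\norm z^2=\frac1{1+I}$ and $\Pi_az=0$. The elements of $H_{B+a}\ominus H_B$ are the vectors $g+\Lambda(g)z$ with $g\in G_{B+a}\ominus G_B$, and such a $g$ is orthogonal to $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
Take the parameters of Lemma~\ref{lem:parameters}. If $n<s_1$, use the basic array, with $f_A=\bar g_A$ and $v_S=g_S$. It is a $\gamma$-array by Lemma~\ref{lem:basic}. By \eqref{eq:Imu}, $\frac12\norm{f_{B+a}-f_{B+b}}^2=\frac{\mu_n}n\norm{f_A}^2$, and (c) finishes the proof. From now on let $n\ge s_1$.

\emph{Adding noise.} By (b), $J_s\le(1+I_s)/2$ for every $s$. Apply Lemma~\ref{lem:shift} to the basic array with $\Lambda=\mass$, and call the new variables $\tilde g_S$ and their spans $\tilde G_B$. The mass of a combination of the $\tilde g_S$ is again the sum of its coefficients, which equals its inner product with the new source. Put
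\[
\tilde I_s=\frac{I_s}{1+I_s}\le1,\qquad\tilde J_s=\frac{2J_s}{(1+I_s)^2}\le1 .
\]
By Lemmas~\ref{lem:basic} and~\ref{lem:shift}, for $|B|=s$ the mass has squared norm $\tilde I_s$ on $\tilde G_B$, and $\cS(g)\ge\mass(g)^2/\tilde J_s$ on $\tilde G_{B+a}\ominus\tilde G_B$.

\emph{The array.} For every set of colors $T$ take an independent copy $(\tilde g^T_S)$ of this family, and enlarge by $T$ the set to which each of its sources is attached. Let $h$ be one more source of variance $1$, attached to $\emptyset$. For numbers $\epsilon_r\ge0$ to be chosen, define
\[
y_{T,S}=\epsilon_{|T|}h+\tilde g^T_S\quad\text{with support }T\cup S,\qquad E_s=\sum_r\binom sr\epsilon_r^2 .
\]
This is the setting of Lemma~\ref{lem:shift}, with $\Lambda(\tilde g^T_S)=\epsilon_{|T|}$ and $I=E_s\tilde I_s$ for $|B|=s$. A vector $g$ as in that lemma is an orthogonal sum of parts $g^T$, $T\subseteq B+a$, one from each copy. If $a\notin T$, then $\mass(g^T)^2\le\tilde J_s\cS(g^T)$. If $a\in T$, then $\Pi_ag^T=g^T$, so $\mass(g^T)^2\le\tilde I_{s+1}\cS(g^T)/t$. By Cauchy--Schwarz, $(y_{T,S})$ is a $\gamma$-array provided that
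\begin{equation}\label{eq:condition}
E_s\tilde J_s+\frac{E_{s+1}-E_s}t\,\tilde I_{s+1}\le1+E_s\tilde I_s\qquad(s\ge j-1).
\end{equation}

\emph{Choosing the coefficients.} For a positive measure $\nu$ on $[0,1]$ of total mass $\frac12$, put $\epsilon_r^2=\int(t-tx)^r(1+t-tx)^{1-s_1}\,d\nu(x)$. Write $e=s-s_1+1$. Then
\[
E_s=q^{-e}\int(1-\gamma x)^e\,d\nu,\qquad\frac{E_{s+1}-E_s}t=q^{-e}\int(1-x)(1-\gamma x)^e\,d\nu .
\]
For $s<s_1$ both quantities are at most $\frac12$, so \eqref{eq:condition} holds. For $s\ge s_1$ it is enough to have
\begin{equation}\label{eq:nu}
\int(x-\delta_s)(1-\gamma x)^e\,d\nu\ge0,\qquad\text{where }\delta_s=1-\frac{\tilde I_s-\tilde J_s}{\tilde I_{s+1}}\ge0 .
\end{equation}

We bound $\delta_s$ in two ways. By (b), $\tilde I_s-\tilde J_s\ge\tilde I_s^2\gtrsim1$. By (b) and \eqref{eq:Imu}, both $\tilde J_s$ and $\tilde I_{s+1}-\tilde I_s$ are at most $s_1/(sI_s)$. The definition of $\pi_r$ gives $I_s\ge(s/s_1)^\ell I_{s_1}$, so $\delta_s\lesssim(s_1/s)^{\ell+1}$. By (a), $(s/s_1)^{(\ell+1)/2}\ge1+\frac{\ell(s-s_1)}{2s_1}\gtrsim\gamma e$. Hence, with $u=\gamma e$, there are absolute constants $0<c_0<\frac12$ and $C_0\ge1$ such that
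\[
\delta_s\le\min\{1-2c_0,\ C_0/u^2\}.
\]

Put $K_1=12C_0$ and $K_2=(1+K_1)c_0^{-1-K_1}$. Let $\nu$ be proportional to the sum of four measures: a unit atom at $0$, $K_1$ times Lebesgue measure, an atom of mass $K_2$ at $1-c_0$, and a unit atom at $1$. The last two always contribute nonnegative amounts to \eqref{eq:nu}.

Suppose that $u\ge K_1$. Since $1-ux\le(1-\gamma x)^e\le\exp(-ux)$, we have $\int_0^1x(1-\gamma x)^edx\ge\frac1{6u^2}$ and $\int_0^1(1-\gamma x)^edx\le\frac1u$. So the first two measures contribute at least
\[
-\frac{C_0}{u^2}+K_1\Big(\frac1{6u^2}-\frac{C_0}{u^3}\Big)\ge0 .
\]
Suppose that $u<K_1$. Then the first two contribute at least $-1-K_1$. Since $1-\gamma x\ge(1-x)^\gamma$, the third contributes at least $K_2c_0^{1+u}\ge1+K_1$.

This proves \eqref{eq:nu}, so we have a $\gamma$-array. The atoms at $0$ and $1$ give $E_n\gtrsim q^{-(n-s_1+1)}$ and $1\lesssim\epsilon_0\le1$.

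\emph{The test vectors.} For every $A$ let $f_A$ be the projection of $h$ on $H_A$, and let $v_S=y_{\emptyset,S}$. For $|A|=n$ we have $\ip{f_A,\bar v_A}=\epsilon_0\gtrsim1$ and $\norm{\bar v_A}^2=\epsilon_0^2+1+1/I_n\lesssim1$. By Lemma~\ref{lem:shift},
\[
\norm{h-f_A}^2=\frac1{1+E_n\tilde I_n}\lesssim q^{n-s_1+1}.
\]
Let $A=B+a$ and $y=f_A-f_B\in H_{B+a}\ominus H_B$. Since $\cS(y)\ge0$,
\[
\norm y^2=\ip{y-\Pi_ay,\,h-f_B}\le\sqrt\gamma\,\norm y\,\big(\norm y^2+\norm{h-f_A}^2\big)^{1/2}.
\]
Thus $\norm y^2\le t\norm{h-f_A}^2$. We can compare $f_{B+a}$ and $f_{B+b}$ either to $h$ or to $f_B$. As $\min\{1,t\}\le2\gamma$, (a) gives
\[
\frac12\norm{f_{B+a}-f_{B+b}}^2\le4\gamma\norm{h-f_A}^2\lesssim\gamma q^{n-s_1+1}\lesssim\frac{\gamma j}{L_j}\,q^{n-j+1}.\qedhere
\]
\end{proof}

\subsection{From Arrays to Finite Complexes}

The \emph{maximal correlation} of random variables $\sx,\sx'$ is the supremum of $\E[\varphi(\sx)\psi(\sx')]$ over functions of mean zero and variance at most $1$. For jointly Gaussian vectors the supremum is attained by affine functions \cite{KR60}. We also need the following stability property.

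\begin{lemma}\label{lem:stable}
Let $\sx,\sx'$ have maximal correlation $\rho$. Let $w\ge0$ be a random weight that vanishes unless $\sx\in\Omega$ and $\sx'\in\Omega'$, with $\E w>0$. Suppose that $\E[|w-1|\mid\sx]\le\delta<1$ whenever $\sx\in\Omega$, and likewise for $\sx'$. After reweighting the law by $w$, the maximal correlation is at most $(\rho+2\delta)/(1-\delta)$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be centered under the new law and vanish outside $\Omega,\Omega'$. Take norms and expectations under the old law. Then $|\E\varphi|=|\E(1-w)\varphi|\le\delta\norm\varphi$ and $\E w\varphi^2\ge(1-\delta)\norm\varphi^2$, and the same holds for $\psi$. By Cauchy--Schwarz, $|\E(w-1)\varphi\psi|\le\delta\norm\varphi\norm\psi$. Hence $\E w\varphi\psi\le(\rho+\delta^2+\delta)\norm\varphi\norm\psi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
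A \emph{model} consists of a random set $W\subseteq[d+1]$ and a random label for each $\alpha$. The \emph{view} $\sx_B$ consists of $W\cap B$ and the labels with $S_\alpha\subseteq B$. The \emph{correlation} of the model is the supremum of the maximal correlation of $\sx_{B+a}$ and $\sx_{B+b}$ given $\sx_B=x$. It is taken over all $B$, all distinct $a,b\notin B$ and all possible values $x$.

We proceed in four steps. Each step increases the bound on the correlation, and changes the second moments, by as little as we wish. In this proof, implied constants may depend on the array and on the choices made in earlier steps.

\emph{Step 1: erasing colors.} The purpose of this step is to make the conditional laws given atypical views almost deterministic. Let $\eta>0$ be small. Put each color in $W$ independently with probability $1-\eta$, independently of the array. Give $\alpha$ the label $y_\alpha/\sqrt{1+\eta|W|}$ if $S_\alpha\subseteq W$. Otherwise $\alpha$ is erased and has the label $0$.

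Condition on $\sx_B=x$. Suppose that $x$ has $r$ unerased labels, and let $|x|^2$ be their squared norm with respect to the inverse of the covariance matrix of the corresponding $y_\alpha$. The law of $W\setminus B$ is its original law reweighted by
\begin{equation}\label{eq:posterior}
(1+\eta|W|)^{r/2}\exp\big(-\eta|W|\,|x|^2/2\big).
\end{equation}
The first factor is $1+O(\eta)$. By Lemma~\ref{lem:stable} we may drop it at a cost of $O(\eta)$. The events $a\in W$ and $b\in W$ are then independent.

Let $\varphi(\sx_{B+a})$ and $\psi(\sx_{B+b})$ have mean $0$ and variance $1$. Given $W$ as well, the new labels in the two views are jointly Gaussian. By the array condition for $W\cap B$, their maximal correlation is at most $\gamma'$. So $\E\operatorname{Cov}(\varphi,\psi\mid W)\le\gamma'$.

If $a\in W$, the new labels in $\sx_{B+a}$ have a mean determined by $x$. Their covariance matrix is $(1+\eta|W|)^{-1}$ times a matrix determined by $W\cap B$. The Gaussian law without this scalar factor has $\chi^2$-divergence $O(\eta^2)$ from the law with it. By Cauchy--Schwarz,
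\[
\E[\varphi\mid W]=\bar\varphi+O(\eta)\,\E[\varphi^2\mid W]^{1/2},
\]
where $\bar\varphi$ depends only on whether $a\in W$. The same holds for $\psi$ and $b$. By independence, $\E\big[\E[\varphi\mid W]\,\E[\psi\mid W]\big]=O(\eta)$. These bounds are uniform in $x$, so the model has correlation at most $\gamma'+O(\eta)$.

\emph{Step 2: bounding the labels.} Let $\mathcal G$ be the event that all labels lie in $[-R,R]$. We claim that $\Pr[\mathcal G\mid\sx_B=x]\to1$ as $R\to\infty$, uniformly over all $B$ and all $x$ with labels in $[-R,R]$. If $|x|$ exceeds a large constant, then by \eqref{eq:posterior} we have $W\subseteq B$ with probability close to $1$, and this implies $\mathcal G$. Otherwise, given $W$, the unseen labels are Gaussian with bounded means and variances. This proves the claim. We condition on $\mathcal G$ and apply Lemma~\ref{lem:stable} with $w=1_{\mathcal G}$.

\emph{Step 3: rounding the labels.} For each $W$, the unerased labels now have a continuous positive density on a compact box. Split $[-R,R]$ into $p$ equal intervals, where $p$ is a large prime. On each cell of the box, replace the density by its value at the center. This is a reweighting by $1+o(1)$, so Lemma~\ref{lem:stable} applies. The positions of the labels within their intervals are now independent noise, and rounding to the centers does not increase the correlation.

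Identify the centers with $\F_p$ by an odd bijection. Replace every erased label by an independent uniform element of $\F_p$. Given $\sx_B$, this adds independent noise to the two views, so it does not increase the correlation either. We have obtained a strictly positive law $\nu$ on pairs consisting of a set $W$ and a vector of labels in $\F_p$. It is invariant under negating all labels, and its correlation $\rho$ is less than $\gamma$.

\emph{Step 4: moving the labels to the vertices.} We share each label among vertices by a generalized inner product, as in \cite{BNS92}. Let $L$ be large. A vertex of color $a$ consists of a bit and, for every $\alpha$ with $a\in S_\alpha$, a vector $u_{a,\alpha}\in(\F_p^*)^L$. A top face is any choice of one vertex of each color. Its bits determine $W$, and its labels are
\[
\sum_{l=1}^L\ \prod_{a\in S_\alpha}u_{a,\alpha}(l)\in\F_p .
\]
Its weight is proportional to the value of $\nu$ at $W$ and these labels.

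Fix a face $\tau$ with color set $B$ and view $x$, and complete it with uniformly random vertices. The labels with $S_\alpha\not\subseteq B$ are then independent of each other and of the bits. Each is a sum of $L$ independent uniform elements of $\F_p^*$, and so is uniform up to a factor $1+o(1)$ as $L\to\infty$. Hence, among the faces with color set $B$, the weight of $\tau$ is proportional to $(1+o(1))\,\nu(\sx_B=x)$, uniformly in $\tau$. In particular, the law of $W$ and the labels of a random top face tends to $\nu$.

Let $u,u'$ be the vertices of colors $a,b$ in a random top face containing $\tau$. Their density with respect to the uniform law is proportional to $(1+o(1))\,\nu(\sx_{B+a+b})$, evaluated at the view of $\tau+u+u'$. Expand this last function in the additive characters of those labels whose support contains both $a$ and $b$. Up to $1+o(1)$, the trivial character gives the following law: draw $(\sx_{B+a},\sx_{B+b})$ from $\nu$ given $x$, and then draw $u$ and $u'$ independently and uniformly with these views. Under this law the maximal correlation is at most $\rho$, and the marginals agree with the true ones up to $1+o(1)$.

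A nontrivial character, viewed as a kernel in $(u,u')$, is a tensor product of contractions. At least $L$ of the factors have the form $(z,z')\mapsto\exp(2\pi\sqrt{-1}\,czz'/p)$ on $\F_p^*$, with $c\ne0$. Each of these has operator norm at most $\sqrt p/(p-1)<1$. The coefficient of the character is a bounded function of $(\sx_{B+a},\sx_{B+b})$, which takes boundedly many values. So the nontrivial characters contribute a kernel of norm $o(1)$. The marginal densities are bounded below independently of $L$. Therefore, for large $L$, the maximal correlation of $u$ and $u'$ is at most $\gamma$, for all $\tau,a,b$.

Now let $\varphi$ be a function of mean zero on the vertices of $X_\tau$, and let $m_a$ be its mean on color $a$. The colors $a,b$ of a random edge $uu'$ of $X_\tau$ are uniform among distinct colors outside $B$, and $\sum_am_a=0$. Thus
\[
\E[\varphi(u)\varphi(u')]\le\gamma\norm\varphi^2+\E[m_am_b]\le\gamma\norm\varphi^2 .
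\]
So $X$ is a $\gamma$-local spectral expander.

Let $\hat y_\alpha$ be the interval center that corresponds to the label of $\alpha$ if $S_\alpha\subseteq W$, and $0$ otherwise. Properties 1 and 3 hold by construction. For property 2, let $|B|<j$. For each $\alpha$ choose a color $a\in S_\alpha\setminus B$, and negate the vector $u_{a,\alpha}$ in every vertex of that color. This map fixes the vertices with colors in $B$ and negates every label. It therefore preserves the weights and negates every $\hat y_\alpha$, which proves property 2.
\end{proof}

\end{document}
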